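# The fixation line and Haldane's formula in Cannings models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fixation probability of a beneficial mutant in a Cannings model with arbitrary exchangeable weights, by means of a fixation line thinned by selection. Haldane's value, twice the advantage divided by the offspring variance, is shown to be an asymptotic lower bound in every such model. We prove that the formulas of Haldane and Kimura hold if and only if the weights satisfy a Lindeberg condition. For normalized independent weights, a finite variance suffices in the whole range of moderate selection. The fixation probability is also found for regularly varying weights with tail index in $(1,2]$.

## 1. Introduction

A Cannings model describes a haploid population of constant size $N\ge2$ in discrete generations. We use the version with selection defined in [5]. Let $s\in(0,1)$, and let $W=(W_1,\dots,W_N)$ be an exchangeable random probability vector, drawn afresh in each generation. Individual $i$ receives the weight $W_i$ if it is a mutant, and $(1-s)W_i$ if it is of the wild type. Each of the $N$ children picks a parent independently, in proportion to these weights, and inherits its type.

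The number $Z_t$ of mutants is a Markov chain. Given $Z_t=k$, the variable $Z_{t+1}$ is mixed binomial with parameters $N$ and
$$\frac{S_k}{S_k+(1-s)(1-S_k)},\qquad S_k=W_1+\dots+W_k. \tag{1.1}$$
The chain is a.s. absorbed at $0$ or $N$. We write $h(k)$ for the probability of absorption at $N$ from $k$, and $\pi=h(1)$. Set
$$c=N\,\mathbb E(W_1^2)\in[1/N,1],\qquad \theta=2s/c.$$
Without selection, $c$ is the probability that two children share a parent, and $(N-1)c$ is the offspring variance.

Let $s$ and the law of $W$ depend on $N$, with $s\to0$ as $N\to\infty$. The classical approximations of Haldane [12], for moderate selection $\theta\to\infty$, and of Kimura [15] read
$$\pi\sim\frac{2s}{Nc}, \tag{H}$$
$$h(k)\sim\frac{1-e^{-\theta k/N}}{1-e^{-\theta}}\quad\text{uniformly in }1\le k\le N. \tag{K}$$
*Our first aim is to decide exactly when these formulas are correct.* The answer is the Lindeberg condition
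$$N\,\mathbb E\big(W_1^2;\ W_1>\varepsilon/\theta\big)=o(c)\qquad\text{for every }\varepsilon>0. \tag{L}$$
*Our second aim is to estimate $\pi$ when (L) fails.*

We place the population on levels $1,\dots,N$, in the manner of the lookdown model [8]. The initial order is uniformly random. A generation is built from the previous one in two steps.

- **Reproduction.** Draw $W$ and then, given $W$, independent labels $\xi_1,\xi_2,\dots$ with law $W$. If $\xi_n$ is the $j$th distinct label in order of appearance, candidate $n$ is a child of the individual at level $j$.
- **Selection.** Each wild type candidate is discarded independently with probability $s$. The first $N$ remaining candidates fill the levels in order.

The *fixation line* $L_t$ is the number of individuals below the lowest mutant in generation $t$, with $L_t=\infty$ if no mutant is left. Reproduction pushes it up and selection pulls it down.

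We turn to earlier work. For the Wright–Fisher model, rigorous bounds on $h$ go back to Moran [17]. For Cannings models, the closest results are those of Boenkost, González Casanova, Pokalyuk and Wakolbinger. They prove (H) for $s$ of order $N^{-a}$ when $Nc$ converges. The range $1/2<a<1$ is treated in [5] by duality, under further moment conditions. The range $0<a<1/2$ is treated in [6] by coupling with Galton–Watson processes, for normalized independent weights with light tails. These papers leave open the exponent $a=1/2$ and the correct hypothesis on $W$, and we know of no earlier necessary and sufficient condition. Der, Epstein and Plotkin [7] observed in continuum models that skewed reproduction amplifies selection. The order $s^{1/(\alpha-1)}$ for offspring tails of index $\alpha\in(1,2)$ was derived heuristically in [18], and proved in [4] for a continuous time model with Beta-coalescent genealogy.

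The fixation line originates in [19]. Our formulation in Section 2.1 follows Hénard [13], who expressed genealogical quantities through the hitting properties of this line and exploited the tractable form of its transitions. Simultaneous mergers are covered in [10], and related lines appear with selection, in continuous time, in [1, 2]. The new ingredient here is to give level $k$ the mass $1/k$. Selection preserves this measure, and reproduction removes at most $c/2$ from each level above the first, whatever the law of $W$.

The paper is arranged as follows. Section 2 expresses $h$ through the fixation line and proves the facts just mentioned. Section 3.1 deduces bounds valid for all $N$, $s$ and $W$. Our main result, Theorem 3.3, is the criterion for (H) and (K). Section 3.3 deals with skewed offspring distributions.

## 2. The fixation line

*Notation.* In this section $N$, $s$ and the law of $W$ are fixed and arbitrary. We put $\lambda=-\log(1-s)$ and
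$$\ell(x)=\frac Nc\,\mathbb E\big[W_1^2\big(1-(1-W_1)^x\big)\big],\qquad x>0.$$
The function $\ell$ is nondecreasing, with values in $[0,1]$.

### 2.1. A key lemma on hitting probabilities

Let $K_n$ be the number of distinct labels among $\xi_1,\dots,\xi_n$, and let $T_k=\sup\{n\ge0:K_n\le k\}$. Then $T_0=0$, $T_k=\infty$ for $k\ge N$, and
$$\{T_k\ge n\}=\{K_n\le k\}. \tag{2.1}$$
This is the one-generation form of the duality in [13, Lemma 2.1].

**Lemma 2.1.** *The number of mutants in the level construction has the law of $Z$. The fixation line is a Markov chain that moves from $k$ to $\mathrm{Bin}(T_k,1-s)$, all values $\ge N$ being identified with $\infty$. If $u(j)$ is its probability of hitting $0$ from $j$, then*
$$h(k)=\mathbb E\big[u(L_0)\mid Z_0=k\big],\qquad \pi=\frac1N\sum_{j\ge0}u(j). \tag{2.2}$$

*Proof.* Suppose that, given the numbers of mutants up to generation $t$, the $k$ mutants of generation $t$ occupy a uniform subset of the levels. The map from labels to levels extends to a permutation determined by $\xi$, and this permutation is independent of the types. The labels attached to mutants therefore form a uniform $k$-subset independent of $(W,\xi)$.

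Given this subset and $W$, the types of the candidates are i.i.d., with a mutant probability distributed as $S_k$. After selection they are i.i.d. with a mutant probability distributed as (1.1). So the number of mutants makes the right transition, and their levels again form a uniform subset. The first claim follows by induction.

If $L_t=k$, the first $T_k$ candidates have wild type parents. When $T_k$ is finite, the next candidate is a child of the mutant at level $k+1$. This gives the transitions of $L$. The state $0$ is absorbing for $L$, and $Z$ is a.s. absorbed, so fixation occurs exactly when $L$ hits $0$. Finally, $L_0$ is uniform on $\{0,\dots,N-1\}$ when $Z_0=1$. ∎

It is convenient to separate the two steps. Put $v(\infty)=0$ and
$$v(n)=\mathbb E\,u\big(\mathrm{Bin}(n,1-s)\big),\qquad\text{so that}\qquad u(k)=\mathbb E\,v(T_k). \tag{2.3}$$
Both steps are stochastically monotone, so $u$ and $v$ are nonincreasing, with $u(0)=v(0)=1$. Since $u(k)=0$ for $k\ge N$, the function $v$ decays exponentially.

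Let $B\ge1$ be independent of $(W,\xi)$, with $\mathbb P(B>n)=v(n)$, and set $A=K_B\le B$. By (2.1) and (2.3), $\mathbb P(A>k)=u(k)$. Hence (2.2) becomes
$$h(k)=\mathbb E\,F_k(A),\qquad F_k(j)=1-\prod_{i=0}^{j-1}\Big(1-\frac{k}{N-i}\Big),\quad 0\le j\le N, \tag{2.4}$$
where $F_k(j)=\mathbb P(L_0<j\mid Z_0=k)$. The increments of $F_k$ are $\binom{N-j-1}{k-1}/\binom Nk$, so $F_k$ is concave. Formula (2.4) recovers the sampling duality of [5], see also [11]. There $A$ is the equilibrium number of potential ancestors.

### 2.2. The transitions, and two balance equations

For $x\ge1$, define
$$f_W(x)=\sum_{i=1}^N\big(1-(1-W_i)^x\big),\qquad g(x)=1-\frac{\mathbb E f_W(x)}{x}.$$
Then $f_W(n)=\mathbb E(K_n\mid W)$, the function $f_W$ is concave, and $1\le f_W(x)\le x$. Moreover,
$$\frac{f_W(x)}x=\sum_{i=1}^N\int_0^{-\log(1-W_i)}e^{-xt}\,dt \tag{2.5}$$
is a Laplace transform, so it is strictly decreasing and log-convex. Thus $g$ is concave and increases strictly from $g(1)=0$ to $1$, while $xg(x)$ is convex.

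Give each level $k\ge1$ the mass $1/k$, and move this mass to $T_k$. Since $\{T_k=n\}=\{K_n=k,\ K_{n+1}=k+1\}$, the expected loss at level $n\ge1$ is
$$d(n)=\frac1n-\sum_{k\ge1}\frac{\mathbb P(T_k=n)}k=\frac1n-\mathbb E\Big[\frac{\mathbf 1\{K_{n+1}>K_n\}}{K_n}\Big].$$

**Lemma 2.2.** *The mean $b=\mathbb E B$ equals $N\pi/(1-s)$, and*
$$\mathbb E\big[Bg(B)\big]=sb, \tag{2.6}$$
$$\sum_{n\ge1}v(n)\,d(n)=\lambda. \tag{2.7}$$

*Proof.* The negative binomial series gives
$$\sum_{n\ge0}\mathbb P\big(\mathrm{Bin}(n,1-s)=j\big)=\frac1{1-s},\qquad 
\sum_{n\ge1}\frac{\mathbb P\big(\mathrm{Bin}(n,1-s)=j\big)}n=\begin{cases}1/j,&j\ge1,\\ \lambda,&j=0.\end{cases}$$
By the first identity, $(1-s)b=\sum_ju(j)=N\pi=\mathbb EA$. As $\mathbb E(B-A)=\mathbb E[Bg(B)]$, this proves (2.6). By the second identity and (2.3),
$$\sum_{n\ge1}\frac{v(n)}n=\lambda+\sum_{k\ge1}\frac{u(k)}k=\lambda+\sum_{n\ge1}v(n)\sum_{k\ge1}\frac{\mathbb P(T_k=n)}k .$$
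All these sums are finite, and (2.7) follows. ∎

### 2.3. The loss at each level

The next lemma is the main step. Its leading term gives the lower bound on $\pi$, and its correction term gives the necessity of (L).

**Lemma 2.3.** *We have $d(1)=c$, $d(2)=c/2$, and*
$$d(n)\le\frac c2-\frac c{12}\,\ell(n-1),\qquad n\ge3.$$

*Proof.* The value of $d(1)$ is immediate. With $c_3=N\mathbb E(W_1^3)$,
$$d(2)=\tfrac12-\tfrac12(1-3c+2c_3)-(c-c_3)=\tfrac c2.$$

Let $n\ge3$ and consider the first $m=n+1$ draws. Write $n_p$ for the number of draws with label $p$. Write $K=K_m$, and let $J$ be the number of labels drawn exactly once. By exchangeability of the draws,
$$mn\,c=\mathbb E\sum_pn_p(n_p-1),\qquad mn\,c\,\ell(n-1)=\mathbb E\sum_pn_p(n_p-1)\mathbf 1\{n_p\ge3\},$$
$$mn\,d(n)=\mathbb E\Big[\sum_pn_p-\frac{nJ}{K-1}\Big],$$
where the last fraction is read as $0$ if $K=1$. The claim is therefore that $\mathbb ER\ge0$, where
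$$R=\sum_p\omega(n_p)+\frac{nJ}{K-1},\qquad \omega(i)=\frac{i(i-3)}2-\frac{i(i-1)}{12}\mathbf 1\{i\ge3\}.$$
The values of $\omega$ at $1,\dots,5$ are $-1,-1,-\frac12,1,\frac{10}3$, and $\omega(i)\ge1$ for $i\ge4$. In particular $R=\omega(m)>0$ if $K=1$.

If $K\ge2$, we split $R$ over the unordered pairs of labels that have been drawn:
$$R=\frac1{K-1}\sum_{\{p,p'\}}r(n_p,n_{p'}),\qquad r(i,j)=\omega(i)+\omega(j)+j\mathbf 1\{i=1\}+i\mathbf 1\{j=1\}.$$
Indeed, each drawn label lies in $K-1$ pairs, and the other counts sum to $n$ when $n_p=1$.

Fix $p\ne p'$. Condition on $W$, on the set of draws with label in $\{p,p'\}$, and on the labels of all other draws. This fixes $t=n_p+n_{p'}$ and makes $n_p$ binomial. It also fixes the value of $K$ on the event $\{n_p,n_{p'}\ge1\}$. So it suffices to check that
$$\sum_{i=1}^{t-1}\binom ti x^iy^{t-i}\,r(i,t-i)\ge0\qquad\text{for all }x,y\ge0 .$$
For $t\le3$ the sum vanishes, because $r(1,1)=r(1,2)=0$. For $t\ge7$ one of the two arguments is at least $4$, so every term is nonnegative. For $t=4,5,6$, the sum equals respectively
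$$6xy(x-y)^2,\qquad 20xy(x^3+y^3)-15x^2y^2(x+y),\qquad 44xy(x^4+y^4)-20x^3y^3 .$$
These are nonnegative, since $x^3+y^3\ge xy(x+y)$ and $x^4+y^4\ge2x^2y^2$. ∎

For skewed weights we use a second bound, which is proved in the Appendix. Put
$$\Psi(x)=\mathbb E\log\big(x/f_W(x)\big),\qquad x\ge1.$$
Functions of this type were introduced for coalescents in [14], and used with selection in [9].

**Lemma 2.4.** *For every $n\ge1$, we have $\sum_{j=1}^{n-1}d(j)\le\Psi(n)+c\,(3+4\log n)$.*

## 3. Applications

### 3.1. Bounds valid for all weights

Let $\beta>1$ be the unique solution of $g(\beta)=s$.

**Theorem 3.1.** *For every $N\ge2$, every $s\in(0,1)$ and every law of $W$,*
$$\frac{2(1-s)}{Nc}\log\frac1{1-s}\ \le\ \pi\ \le\ \frac{(1-s)\beta}N .$$

Thus $\liminf \pi Nc/(2s)\ge1$ whenever $s\to0$. To first order, Haldane's formula never overestimates the fixation probability. No condition on the neutral genealogy is needed for this.

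*Proof of Theorem 3.1.* Jensen's inequality in (2.6) gives $bg(b)\le sb$, hence $b\le\beta$. Next, insert Lemma 2.3 into (2.7), and use $\sum_{n\ge1}v(n)=b-1$ and $v(1)=1-\mathbb P(B=1)$. We obtain
$$0\le\frac16\sum_{n\ge3}v(n)\,\ell(n-1)\le b-\mathbb P(B=1)-\frac{2\lambda}c. \tag{3.1}$$
Therefore $2\lambda/c\le b\le\beta$, which is the claim. ∎

To locate $\beta$, note that $xg(x)=N\mathbb E[(1-W_1)^x-1+xW_1]$. Taylor's formula gives
$$\big(1-\ell(x)\big)\frac{c(x-1)}2\le g(x)\le\frac{c(x-1)}2,\qquad x\ge2. \tag{3.2}$$

**Remark 3.2.** Third moments give an explicit error bound. Suppose that $\eta=1/\theta+\theta c_3/c$ is less than $1/6$. Since $\ell(x)\le xc_3/c$ for $x\ge1$, (3.2) yields $g((1+4\eta)\theta)\ge(1-2\eta)(1+3\eta)s\ge s$. Hence
$$(1-s)\frac{2s}{Nc}\le\pi\le(1+4\eta)\frac{2s}{Nc}.$$

### 3.2. The fixation line and the formulas of Haldane and Kimura

From now on, $s$ and the law of $W$ depend on $N$, and limits are taken as $N\to\infty$.

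**Theorem 3.3.** *Assume that $s\to0$ and $\liminf\theta>0$. Then (K) holds if and only if (L) holds. If moreover $\theta\to\infty$, both are equivalent to (H).*

When $\theta$ is bounded, (L) reduces to $c_3=o(c)$. This is Möhle's condition for convergence of the neutral genealogy to Kingman's coalescent [16]. When $\theta\to\infty$, (L) is strictly stronger, as the example in Section 3.3 shows. The offspring variance need not stay bounded.

*Proof of Theorem 3.3.* Condition (L) says that $\theta W_1\to0$ in probability under the law with density $NW_1^2/c$. It is therefore equivalent to $\ell(M\theta)\to0$ for one, and then for every, $M>0$. Note also that $\theta/N\le2s\to0$ and $2\lambda/c\sim\theta$. By passing to subsequences, we may assume that $\theta\to\theta_\infty\in(0,\infty]$.

*The case $\theta_\infty=\infty$.* Taking $k=1$ shows that (K) implies (H).

Assume (H), that is, $b\sim\theta$. The right side of (3.1) is then $o(\theta)$. Since $v\le1$,
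$$\sum_{n\ge\theta/2+1}v(n)\ge b-\theta/2-2\ge\theta/3$$
for large $N$. As $\ell$ is nondecreasing, (3.1) forces $\ell(\theta/2)\to0$. This is (L).

Now assume (L). By (3.2), $g(x\theta)/s=x+o(1)$ uniformly for $1/\theta\le x\le M$, for each fixed $M$. Hence $\beta\sim\theta$, and Theorem 3.1 gives $b\sim\theta$.

We next show that $A$ is concentrated. Put $X=B/\theta$ and $X_M=\min(X,M)$. Since $g$ increases, (2.6) yields $\limsup\mathbb E(XX_M)\le1$. We have
$$\mathbb EX\to1,\qquad \mathbb E(X-X_M)\le\mathbb E(XX_M)/M,\qquad \mathbb E X_M^2\le\mathbb E(XX_M).$$
It follows that $\limsup\mathbb E(X_M-1)^2\le2/M$, and so $\limsup\mathbb E|X-1|\le\sqrt{2/M}+1/M$. As $M$ is arbitrary and $\mathbb E(B-A)=sb=o(\theta)$, we conclude that $A/\theta\to1$ in $L^1$.

Let $j_0=\lceil\theta\rceil$. The function $F_k$ is concave and nondecreasing with $F_k(0)=0$, so $|F_k(j)/F_k(j_0)-1|\le|j/j_0-1|$. By (2.4), $h(k)\sim F_k(j_0)$ uniformly in $k$. On the range $k\theta/N\le M$, the product defining $F_k(j_0)$ is $\exp(-(1+o(1))k\theta/N)$, uniformly. On the range $k\theta/N>M$, it lies in $[0,e^{-M}]$. Letting $M\to\infty$ proves (K).

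*The case $\theta_\infty<\infty$.* Let $A_\infty$ be a Poisson variable with parameter $\theta_\infty$, conditioned to be positive. Then
$$\mathbb E\big[1-(1-x)^{A_\infty}\big]=\frac{1-e^{-\theta_\infty x}}{1-e^{-\theta_\infty}},\qquad \mathbb EA_\infty-\mathbb P(A_\infty=1)=\theta_\infty. \tag{3.3}$$
We always have $F_k(j)\le jk/N$. For fixed $j$, we also have, uniformly in $k$,
$$F_k(j)=1-(1-k/N)^j+O(k/N^2). \tag{3.4}$$

Assume (L), so that $c_3=c\,\ell(1)=o(c)$. Two given distinct pairs of draws both coincide with probability at most $c_3$, because $(\sum W_i^2)^2\le\sum W_i^3$. By (2.1), for fixed $k\ge1$,
$$\mathbb P(T_k\ge k+1)=\binom{k+1}2c+o(c),\qquad \mathbb P(T_k\ge k+2)=o(c).$$
From $k$, the line thus moves to $k+1$ with probability $\binom{k+1}2c+o(c)$, and to $k-1$ with probability $ks+o(c)$. All other jumps together have probability $o(c)$. Since $u$ is harmonic for the line,
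$$(k+1)\,\mathbb P(A=k+1)=\theta_\infty\,\mathbb P(A=k)+o(1).$$

By (3.2), $g(M)\sim c(M-1)/2$ for fixed $M\ge2$, so $b\le\beta$ stays bounded. By (2.6), $\mathbb E(B;B\ge M)\le sb/g(M)$. The variables $A\le B$ are therefore uniformly integrable, and the last display shows that they converge in law to $A_\infty$. Now (2.4), (3.3) and (3.4) show that the two sides of (K) differ by $o(k/N)$, uniformly in $k$. The right side of (K) is at least $k/N$, so (K) holds.

Conversely, assume (K). The case $k=1$ gives $\mathbb EA\to\mathbb EA_\infty$, so $A$ is tight. Letting $k/N\to x$ in (2.4), and using (3.3) and (3.4), shows that $A$ converges in law to $A_\infty$. So does $B$, because $\mathbb E(B-A)=sb\to0$. By (3.3), the right side of (3.1) tends to $0$. Since $v(3)\to\mathbb P(A_\infty>3)>0$, we get $\ell(2)\to0$. This is (L). ∎

The basic examples are the normalized independent weights
$$W_i=\frac{Y_i}{Y_1+\dots+Y_N}, \tag{3.5}$$
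where the $Y_i$ are independent copies of a fixed variable $Y>0$ with $\mathbb EY=1$. Since $Y$ is positive, Chernoff's bound shows that, for each $\varepsilon>0$, the event
$$E_\varepsilon=\{Y_1+\dots+Y_N<(1-\varepsilon)N\}$$
has exponentially small probability.

**Corollary 3.4.** *Let $W$ be given by (3.5) with $\mathbb EY^2<\infty$. If $s\to0$ and $\liminf Ns>0$, then (K) holds. If $s\to0$ and $Ns\to\infty$, then $\pi\sim2s/\mathbb E(Y^2)$.*

This includes $s=N^{-1/2}$, and it requires no moment beyond the one that appears in the formula.

*Proof.* We have $NW_1\to Y_1$ a.s. and $(NW_1)^2\le4Y_1^2+N^2\mathbf 1_{E_{1/2}}$. So $(NW_1)^2$ is uniformly integrable, and $Nc\to\mathbb EY^2$. As $N/\theta\to\infty$, (L) holds, and Theorem 3.3 applies. ∎

### 3.3. Skewed offspring distributions

When (L) fails, the upper bound of Theorem 3.1 may still be sharp. Set
$$\kappa=\beta g'(\beta)>0,\qquad \Delta=\log\mathbb Ef_W(\beta)-\mathbb E\log f_W(\beta)\ge0.$$
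Informally, $\kappa$ is the rate at which the fixation line is repelled from the level where reproduction and selection balance. The quantity $\Delta$ measures the noise due to the randomness of $W$.

**Theorem 3.5.** *For every $N\ge2$, every $s\in(0,1)$ and every law of $W$,*
$$0\le1-\frac{N\pi}{(1-s)\beta}\le\frac{\Delta+c\,(3+4\log\beta)}{\kappa}.$$

*Proof.* By (2.5), $\Psi$ is concave. The left side of (2.7) equals $\mathbb E\sum_{j=1}^{B-1}d(j)$. Lemma 2.4, Jensen's inequality and $b\le\beta$ therefore give
$$\lambda\le\Psi(b)+c\,(3+4\log\beta).$$
Since $\mathbb Ef_W(\beta)=(1-s)\beta$, we have $\Psi(\beta)=\lambda+\Delta$. The function $\Psi-g$ is nondecreasing, because $y\mapsto-\log(1-y)-y$ and $x\mapsto1-f_W(x)/x$ are. Using the concavity of $g$, we obtain
$$\kappa\,(1-b/\beta)\le g(\beta)-g(b)\le\Psi(\beta)-\Psi(b)\le\Delta+c\,(3+4\log\beta).$$
This is the claim, since $b=N\pi/(1-s)$. ∎

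We apply this to the weights (3.5). Put $\phi(y)=e^{-y}-1+y$ and $\psi(t)=\mathbb E\phi(tY)/t$, and define $t_s$ by $\psi(t_s)=s$. Then $(1-s)t_s$ is the survival probability of a Galton–Watson process whose offspring law is mixed Poisson with parameter $Y/(1-s)$.

**Corollary 3.6.** *Let $W$ be given by (3.5), and let $\psi$ vary regularly at $0$ with index $\alpha-1$, where $\alpha\in(1,2]$. If $s\to0$ and $Nt_s\to\infty$, then $\pi\sim t_s$.*

Suppose for instance that $\mathbb P(Y>y)\sim Cy^{-\alpha}$. Since $\psi(t)=\int_0^\infty(1-e^{-ty})\mathbb P(Y>y)\,dy$, we find
$$\pi\sim\Big(\frac{(\alpha-1)\,s}{C\,\Gamma(2-\alpha)}\Big)^{1/(\alpha-1)}\quad\text{if }1<\alpha<2,\qquad \pi\sim\frac{s}{C\log(1/s)}\quad\text{if }\alpha=2.$$
For $\alpha=2$ one has $Nc\sim2C\log N$ and $c_3=O(1/N)$, so the neutral genealogy converges to Kingman's coalescent. Yet for $s=N^{-a}$ with $0<a<1$, the fixation probability is asymptotically $1/a$ times Haldane's value.

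*Proof of Corollary 3.6.* The function $\phi(y)$ is comparable to $\min(y,y^2)$, and $\phi(zy)\le z^2\phi(y)$ for $z\ge1$. In particular $N\psi(1/N)$ is bounded below. The events $E_\varepsilon$ thus contribute $o(\psi(1/N))$ to each expectation below, and we discard them. With $\delta=(\alpha-1)/2$, Potter's bounds [3, Theorem 1.5.6] give
$$\psi(1/N)=O\big(x^{-\delta}\psi(x/N)\big)\qquad\text{when }x\to\infty,\ x=o(N). \tag{3.6}$$

We first show that $g(x)\sim\psi(t)$ for such $x$, where $t=x/N$. For $w\in[0,1]$,
$$0\le e^{-xw}-(1-w)^x\le xw^2e^{-xw}\le2\phi(xw)/x,$$
so $g(x)\sim\mathbb E\phi(xW_1)/t$. Outside $E_\varepsilon$ we have $xW_1\le tY_1/(1-\varepsilon)$, which gives the upper bound.

For the lower bound, $xW_1\ge tY_1/(1+2\varepsilon)$ when $Y_1\le\varepsilon N$ and $Y_2+\dots+Y_N\le(1+\varepsilon)N$. The second event is independent of $Y_1$, and its probability tends to $1$. The restriction on $Y_1$ is harmless, since by (3.6)
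$$t^{-1}\mathbb E\big[\phi(tY);Y>\varepsilon N\big]\le\mathbb E\big[Y;Y>\varepsilon N\big]=O\big(\psi(1/N)\big)=o\big(\psi(t)\big).$$

Regular variation and the concavity of $g$ now yield
$$\beta\sim Nt_s,\qquad \kappa\ge g(2\beta)-g(\beta)\sim(2^{\alpha-1}-1)s.$$
By Theorem 3.5, it remains to prove that $c\log\beta$ and $\Delta$ are $o(s)$. By (3.6),
$$N\,\mathbb E\big[\min(2Y/N,1)^2\big]=O\big(\psi(1/N)\big)=O(s\beta^{-\delta}). \tag{3.7}$$
Outside $E_{1/2}$ we have $W_i\le\min(2Y_i/N,1)$, so $c=O(s\beta^{-\delta})$.

Let $G=1-f_W(\beta)/\beta$. Then $\mathbb EG=s$ and $0\le G\le1-1/\beta$. Outside $E_{1/2}$,
$$G\le\sum_{i=1}^N\min\big(\phi(2\beta Y_i/N)/\beta,\,1\big).$$
The terms of this sum are independent, and the $i$th is at most $\min(2Y_i/N,1)$. The sum has mean at most $4\psi(\beta/N)=O(s)$, and variance $O(s\beta^{-\delta})$ by (3.7). Hence $\mathbb EG^2=o(s)$, and Chebyshev's inequality gives $\mathbb P(G>1/2)=O(s\beta^{-\delta})$. Since $\lambda\ge s$,
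$$\Delta\le\mathbb E\big[-\log(1-G)-G\big]\le\mathbb EG^2+\mathbb P(G>1/2)\log\beta=o(s).$$
This completes the proof. ∎

Tails of index $\alpha\le1$ fall outside Corollary 3.6. Theorems 3.1, 3.3 and 3.5 remain valid for them, but we do not determine the asymptotics of $\pi$ there.

## Appendix

*Proof of Lemma 2.4.* Condition on $W$, and write $K=K_n$, $f=f_W(n)$ and $q=\sum_iW_i^2$. Expectations in this proof are conditional on $W$. Summing the expression inside the definition of $d(j)$ over $1\le j<n$ gives
$$\sum_{k=K}^{n-1}\frac1k\le\log\frac nf+\log\frac fK+\frac1K-\frac1n. \tag{A.1}$$
Let $n_p$ count the label $p$ among the first $n$ draws. The Cauchy–Schwarz inequality gives $1/K\le\sum_pn_p^2/n^2$, so
$$\mathbb E(1/K)\le1/n+q. \tag{A.2}$$

We claim that $\operatorname{Var}K\le4qf^2$. Resampling one draw changes $K$ by at most $1$, and does so with probability at most $2(n-1)q$. The Efron–Stein inequality gives $\operatorname{Var}K\le n^2q$, which proves the claim if $f\ge n/2$.

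If $f<n/2$, the bound $n-f\le\binom n2q$ shows that $nq>1$. Jensen's inequality and (A.2) then give $1/f\le2q$. The events $\{n_p=0\}$ are pairwise negatively correlated, so $\operatorname{Var}K\le f\le2qf^2$. The claim follows.

For $t\ge1/n$, we have
$$t-1-\log t\le\big(\tfrac12+\log n\big)(t-1)^2.$$
This follows from the power series in $1-t$ when $t\le1$, and from Taylor's formula when $t\ge1$. Applying it to $t=K/f$, which has mean $1$, gives $\mathbb E\log(f/K)\le q\,(2+4\log n)$. Insert this bound and (A.2) into (A.1), and average over $W$. ∎
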